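\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ham}{\dot H^{-\frac12}}
\newcommand{\Lc}{L^{\frac43}}
\newcommand{\step}[2]{\smallskip\noindent\underline{\textsc{Step #1}}: #2\par\smallskip}

\title[A short proof of Hamiltonian conservation for SQG]{A short proof of global existence and Hamiltonian conservation for the surface quasi-geostrophic equation}
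\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa, Latocca and Park proved that the surface quasi-geostrophic equation has a global weak solution with constant Hamiltonian for every datum in $L^{\frac43}(\mathbb T^2)$, and that vanishing viscosity produces such solutions. We give short proofs of both facts. For the first, we lower the symbol of $(-\Delta)^{-\frac12}$ by a constant and keep the positive part. The equation becomes a globally Lipschitz ODE which rearranges the unsmoothed datum, and the limit can be taken one Fourier coefficient at a time. For the second, a single linear energy estimate, valid for any smooth divergence-free drift, gives both the compactness and an explicit bound on the dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda:=(-\Delta)^{\frac12}$ and $\mathcal R^\perp:=\nabla^\perp\Lambda^{-1}$. The surface quasi-geostrophic equation for a scalar $\theta:[0,\infty)\times\T^2\to\R$ with zero spatial average is
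\begin{equation}\label{SQG}\tag{SQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\mathcal R^\perp\theta,\qquad \theta(0,\cdot)=\theta_0.
\end{equation}
A smooth solution is carried by an area-preserving flow, so it is a rearrangement of $\theta_0$ at each time. Since $u$ is orthogonal to $\nabla\Lambda^{-1}\theta$, its Hamiltonian $\|\theta(t)\|^2_{\ham}$ is constant.

Adding critical dissipation leads to
\begin{equation}\label{SQGnu}\tag{SQG$_\nu$}
\partial_t\theta^\nu+u^\nu\cdot\nabla\theta^\nu+\nu\Lambda\theta^\nu=0,\qquad u^\nu=\mathcal R^\perp\theta^\nu,\qquad \theta^\nu(0,\cdot)=\theta^\nu_0.
\end{equation}
For $\nu>0$ and smooth periodic data, Kiselev, Nazarov and Volberg \cite{KNV07} proved that this problem has exactly one global smooth solution. Testing with $\Lambda^{-1}\theta^\nu$ gives
\begin{equation}\label{balance}
\|\theta^\nu(t)\|^2_{\ham}+2\nu\int_0^t\|\theta^\nu(s)\|_{L^2}^2\,ds=\|\theta_0^\nu\|^2_{\ham}\qquad\forall t\ge0.
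\end{equation}

\subsection{Main results}

We give new proofs of the following two theorems of De Rosa, Latocca and Park \cite[Theorems 1.1 and 1.2]{DLP25}. The first is the main result of their paper. The symbol $C^0_{\rm w}$ stands for continuity with respect to the weak topology.

\begin{theorem}\label{T:existence}
For every $\theta_0\in\Lc(\T^2)$ with zero average, \eqref{SQG} has a weak solution
\[
\theta\in C^0([0,\infty);\ham(\T^2))\cap C^0_{\rm w}([0,\infty);\Lc(\T^2)),
\]
in the sense of Definition \ref{D:weak}, which at every $t\ge0$ satisfies
\[
\int_{\T^2}\theta(t,x)\,dx=0,\qquad \|\theta(t)\|_{\ham}=\|\theta_0\|_{\ham},\qquad \|\theta(t)\|_{\Lc}\le\|\theta_0\|_{\Lc}.
\]
\end{theorem}

\begin{theorem}\label{T:viscosity}
Along a sequence $\nu\to0$, let $\theta^\nu$ be the smooth solutions to \eqref{SQGnu} with zero average data $\theta_0^\nu\in C^\infty(\T^2)$. Suppose that $\{|\theta_0^\nu|^{\frac43}\}_\nu$ is relatively weakly compact in $L^1(\T^2)$. Then there are a subsequence and a function $\theta\in C^0([0,\infty);\ham(\T^2))\cap C^0_{\rm w}([0,\infty);\Lc(\T^2))$ such that, with $\theta_0:=\theta(0)$,
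\begin{itemize}
\item[(a)] $\theta^\nu\overset{*}{\rightharpoonup}\theta$ in $L^\infty([0,\infty);\Lc(\T^2))$, and $\theta^\nu(t)\to\theta(t)$ in $\ham(\T^2)$ locally uniformly in $t\ge0$;
\item[(b)] $\theta$ solves \eqref{SQG} weakly, with datum $\theta_0$;
\item[(c)] $\nu\int_0^T\|\theta^\nu(t)\|^2_{L^2}\,dt\to0$ for every $T<\infty$;
\item[(d)] $\|\theta(t)\|_{\ham}=\|\theta_0\|_{\ham}$ and $\|\theta(t)\|_{\Lc}\le\liminf_{\nu\to0}\|\theta^\nu_0\|_{\Lc}$ for every $t\ge0$.
\end{itemize}
\end{theorem}

Our proof of Theorem \ref{T:existence} uses the Sobolev embedding and the theorems of Picard--Lindel\"of, Liouville and Ascoli--Arzel\`a. It needs no existence or regularity theory for partial differential equations. Theorem \ref{T:viscosity} takes one further energy estimate, which yields
\begin{equation}\label{intro-bound}
\nu\int_0^T\|\theta^\nu(t)\|_{L^2}^2\,dt\le 2\nu TR^2+C(1+\nu T)\big\|(|\theta^\nu_0|-R)_+\big\|_{\Lc}^2\qquad\forall R\ge0.
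\end{equation}

\subsection{Related literature and the new ingredients}

The mathematical study of \eqref{SQG} goes back to \cite{CMT94}. Global weak solutions are due to Resnick \cite{Res95} for $L^2$ data, and to Marchand \cite{Mar08} for $L^p$ data with $p>\frac43$. Weak solutions in $L^3_{t,x}$ conserve the Hamiltonian \cite{IV15}. Rougher ones may fail to do so \cite{BSV19,BJN26}, even if they lie in $C^0_tL^p_x$ for all $p<3$ \cite{Dai26}. The conservation in Theorem \ref{T:existence} must therefore come from the construction.

Two constructions are known to us. That of \cite{DLP25} deduces Theorem \ref{T:existence} from Theorem \ref{T:viscosity}, and thus relies on \cite{KNV07}. Equi-integrability is propagated by means of the De la Vall\'ee Poussin criterion and the C\'ordoba--C\'ordoba inequality, and this gives compactness in $\ham$. Anomalous dissipation is then excluded in three steps: a time-weighted $\dot H^{\frac12}$ bound, a compactness argument for positive times, and a separate analysis near $t=0$. De Rosa and Yuzbasioglu \cite{DY26} extended this plan to generalized SQG equations with forcing and dissipation of any order.

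The second construction, by Constantin, Ignatova and Nguyen \cite{CIN26}, is inviscid and is the closest to our proof of Theorem \ref{T:existence}. It treats data in the Lorentz space $L^{\frac43,2}$, on the plane and on bounded domains. Both the datum and the operator $\Lambda^{-1}$ are smoothed with the heat semigroup, and the resulting nonlinear equation is solved classically. The limit is taken in physical space. This requires uniform bounds on the regularized kernels, their convergence away from the diagonal, and a control of the concentration on the diagonal.

We keep three ideas from these works. From \cite{DLP25} we take the splitting into a bounded part and a part small in $\Lc$ as the source of compactness. From \cite{CIN26} we take the use of a self-adjoint regularization of the velocity law in place of viscosity, together with the cutoffs $(|\theta|-R)_+$. The cancellation in the nonlinearity is that of \cite{Res95,Mar08}; see also \cite{IM24}. The simplification comes from the following two points.

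The first is the choice of the symbol $(|n|^{-1}-\delta)_+$ as a substitute for $|n|^{-1}$. It has finite support, so the particle trajectories solve a globally Lipschitz ODE for any integrable datum, as is classical for smooth interaction kernels \cite{Dob79,MP94}. Hence the datum is never smoothed. Moreover, its increments are no larger than those of $|n|^{-1}$. Since the nonlinearity sees only these increments, the elementary inequality \eqref{symbol} replaces the commutator estimate quoted in \cite{DLP25,DY26}, as well as the kernel bounds and the analysis of the diagonal in \cite{CIN26}.

The second is that the quantity which gives the compactness also controls the dissipation. When $\int(|\theta^\nu|-R)_+^{4/3}dx$ is differentiated in time, the viscous term has a good sign. Keeping this term, instead of discarding it, gives \eqref{intro-bound}, and all three steps of \cite{DLP25,DY26} become unnecessary. The computation combines level-set truncations, used for \eqref{SQGnu} by Caffarelli and Vasseur \cite{CV10}, with the Stroock--Varopoulos inequality \cite{Str84,Var85} (compare also \cite{CC04}). These tools are classical, but we have not seen them applied to this problem.

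\section{Notation and preliminaries}\label{S:prelim}

\subsection{Sobolev spaces}

We give $\T^2=(\R/2\pi\Z)^2$ total measure one and write $f=\sum_n\hat f(n)e^{in\cdot x}$. We set $\|f\|_{\dot H^s}^2:=\sum_{n\ne0}|n|^{2s}|\hat f(n)|^2$ for any $f$, while elements of the space $\ham(\T^2)$ are understood to be real with zero average. The letter $C$ denotes absolute constants. The Sobolev embedding and its dual read
\begin{equation}\label{sobolev}
\|f\|_{L^4}^2\le C\Big(\|f\|_{L^2}^2+\|f\|^2_{\dot H^{\frac12}}\Big)\qquad\text{and}\qquad\|f\|_{\ham}\le C\|f\|_{\Lc}.
\end{equation}

\subsection{The nonlinearity and weak solutions}

For $\delta\ge0$, let $A_\delta$ be the Fourier multiplier with symbol
\[
a_\delta(n):=\big(|n|^{-1}-\delta\big)_+\quad\text{for }n\neq0,\qquad a_\delta(0):=0.
\]
Thus $A_0=\Lambda^{-1}$. For $f\in\ham(\T^2)$ and $k\in\Z^2$ define
\[
H^\delta(f):=\sum_{n}a_\delta(n)|\hat f(n)|^2,\qquad
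Q_k^\delta(f):=\frac12\sum_{m+n=k}(m^\perp\cdot n)\big(a_\delta(m)-a_\delta(n)\big)\hat f(m)\hat f(n),
\]
where $m,n\ne0$. Note that $H^0$ is the Hamiltonian. If $f$ is smooth, or if $f$ is integrable and $\delta>0$, then
\begin{equation}\label{flux}
\int_{\T^2}f\,\nabla^\perp A_\delta f\cdot\nabla e^{-ik\cdot x}\,dx=\sum_{m+n=k}(m^\perp\cdot n)\,a_\delta(m)\hat f(m)\hat f(n)=Q^\delta_k(f).
\end{equation}
The last equality holds because $m^\perp\cdot n$ changes sign when $m$ and $n$ are exchanged.

\begin{lemma}\label{L:forms}
We have $|Q_k^\delta(f)|\le|k|^2\|f\|^2_{\ham}$ for all $\delta\ge0$. If $\delta_j\to0$ and $f_j\to f$ in $\ham(\T^2)$, then $Q_k^{\delta_j}(f_j)\to Q_k^0(f)$ and $H^{\delta_j}(f_j)\to H^0(f)$.
\end{lemma}

\begin{proof}
Let $m+n=k$. Then $m^\perp\cdot n=m^\perp\cdot k=k^\perp\cdot n$, and the positive part is $1$-Lipschitz. Hence
\begin{equation}\label{symbol}
|m^\perp\cdot n|\,|a_\delta(m)-a_\delta(n)|\le|k|\sqrt{|m||n|}\,\left|\frac1{|m|}-\frac1{|n|}\right|\le\frac{|k|^2}{\sqrt{|m||n|}}.
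\end{equation}
By the Cauchy--Schwarz inequality this gives the first claim, and also
\[
|Q_k^{\delta_j}(f_j)-Q_k^{\delta_j}(f)|\le|k|^2\|f_j-f\|_{\ham}\|f_j+f\|_{\ham}\to0.
\]
By \eqref{symbol} and dominated convergence, $Q_k^{\delta_j}(f)\to Q^0_k(f)$. The argument for $H^\delta$ is the same, with $0\le a_\delta(n)\le|n|^{-1}$ in place of \eqref{symbol}.
\end{proof}

We use the same notion of solution as \cite[Definition 2.4]{DLP25}.

\begin{definition}\label{D:weak}
A function $\theta\in L^2_{\rm loc}([0,\infty);\ham(\T^2))$ is a weak solution to \eqref{SQG} with datum $\theta_0\in\ham(\T^2)$ if every $\varphi\in C_c^\infty([0,\infty)\times\T^2)$ satisfies
\begin{equation}\label{weak}
\int_0^\infty\Big(\langle\theta,\partial_t\varphi\rangle-\frac12\big\langle\mathcal R^\perp\theta,[\Lambda,\nabla\varphi]\Lambda^{-1}\theta\big\rangle\Big)\,dt=-\langle\theta_0,\varphi(0)\rangle.
\end{equation}
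Here $\langle f,h\rangle=\sum_{m\neq0}\hat f(m)\cdot\hat h(-m)$ is the duality between $\ham$ and $\dot H^{\frac12}$.
\end{definition}

The Fourier coefficient of $\mathcal R^\perp\theta$ at $m$ and that of $[\Lambda,\nabla\varphi]\Lambda^{-1}\theta$ at $-m$ are, respectively,
\[
i\frac{m^\perp}{|m|}\hat\theta(m)\qquad\text{and}\qquad -i\sum_{n\neq0}(m+n)\,\hat\varphi(-m-n)\frac{|m|-|n|}{|n|}\hat\theta(n).
\]
Therefore
\[
-\frac12\big\langle\mathcal R^\perp\theta,[\Lambda,\nabla\varphi]\Lambda^{-1}\theta\big\rangle=\sum_k\hat\varphi(-k)\,Q_k^0(\theta),
\]
the double series in $m,n$ being absolutely convergent by \eqref{symbol}. It follows that a function $\theta\in C^0([0,\infty);\ham(\T^2))$ is a weak solution with datum $\theta(0)$ whenever
\begin{equation}\label{modes}
\hat\theta(t,k)=\hat\theta(0,k)+\int_0^tQ_k^0(\theta(s))\,ds\qquad\forall t\ge0,\ \forall k\in\Z^2.
\end{equation}
Indeed, to get \eqref{weak} we multiply \eqref{modes} by $\partial_t\hat\varphi(t,-k)$, integrate by parts in time, and sum over $k$.

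\subsection{Equi-integrability and compactness}

For $R\ge0$ set
\[
T_Rf:=\max\{-R,\min\{f,R\}\},\qquad \tau_R(f):=\|f-T_Rf\|_{\Lc}=\big\|(|f|-R)_+\big\|_{\Lc}.
\]
Let $f_{>N}$ be the part of $f$ with frequencies $|n|>N$. Since $|T_Rf|\le R$, Parseval's identity and \eqref{sobolev} give
\begin{equation}\label{tail}
\|f\|_{\Lc}\le R+\tau_R(f)\qquad\text{and}\qquad\|f_{>N}\|_{\ham}\le RN^{-\frac12}+C\tau_R(f).
\end{equation}
The next proposition will be used with $\nu_j=0$ for Theorem \ref{T:existence}, and with $\delta_j=0$ for Theorem \ref{T:viscosity}.

\begin{proposition}\label{P:limit}
Let $\delta_j,\nu_j\ge0$ tend to zero. Let $\theta^j:[0,\infty)\to\Lc(\T^2)$ have zero average and Fourier coefficients of class $C^1$ in time. Assume that
\begin{gather}
\frac{d}{dt}\hat\theta^j(t,k)=Q_k^{\delta_j}(\theta^j(t))-\nu_j|k|\hat\theta^j(t,k)\qquad\forall k\in\Z^2,\label{hyp-eq}\\
\lim_{R\to\infty}\ \sup_{j,t}\ \tau_R(\theta^j(t))=0.\label{hyp-tail}
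\end{gather}
Then there is a weak solution $\theta\in C^0([0,\infty);\ham(\T^2))\cap C^0_{\rm w}([0,\infty);\Lc(\T^2))$ to \eqref{SQG}, with datum $\theta(0)$, such that along a subsequence $\theta^j(t)\to\theta(t)$ in $\ham(\T^2)$ locally uniformly in $t\geq0$, and $\theta^j(t)\rightharpoonup\theta(t)$ in $\Lc(\T^2)$ for every $t\geq0$.
\end{proposition}

\begin{proof}
By \eqref{tail} and \eqref{hyp-tail}, the functions $\theta^j(t)$ are bounded in $\Lc$, hence in $\ham$, uniformly in $j$ and $t$. Taking $R=N^{\frac14}$ in \eqref{tail} we also get
\begin{equation}\label{uniform-tail}
\lim_{N\to\infty}\ \sup_{j,t}\ \|\theta^j_{>N}(t)\|_{\ham}=0.
\end{equation}
By \eqref{hyp-eq} and Lemma \ref{L:forms}, for each $k$ the functions $\hat\theta^j(\cdot,k)$ are bounded and Lipschitz, uniformly in $j$. The Ascoli--Arzel\`a theorem and a diagonal argument give a subsequence along which they converge locally uniformly for every $k$. By \eqref{uniform-tail}, each $\theta^j$ is continuous with values in $\ham$, and the subsequence is Cauchy in $C^0([0,T];\ham)$ for every $T$. Let $\theta$ be its limit.

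A bounded sequence in $\Lc$ converges weakly as soon as its Fourier coefficients converge. This shows that $\theta^j(t)\rightharpoonup\theta(t)$ in $\Lc$. In particular $\theta$ is bounded in $\Lc$, and the same fact shows that it is weakly continuous. Finally, we integrate \eqref{hyp-eq} over $[0,t]$ and let $j\to\infty$. Lemma \ref{L:forms} and dominated convergence give \eqref{modes}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:existence}]
We transport $\theta_0$ with the velocity $\nabla^\perp A_\delta\theta$ and then let $\delta\to0$.

\step{1}{the approximation.}

Fix $\delta>0$. The operator $\nabla^\perp A_\delta$ is the convolution with a real, divergence-free trigonometric polynomial $K$. Consider
\[
\partial_tX_t(x)=\int_{\T^2}K\big(X_t(x)-X_t(y)\big)\theta_0(y)\,dy,\qquad X_0(x)=x,
\]
as an ODE for $X_t-{\rm id}$ in the Banach space $C^0(\T^2;\R^2)$. The right-hand side is globally Lipschitz, with constant $2\|\nabla K\|_{L^\infty}\|\theta_0\|_{L^1}$, so there is a global $C^1$ solution. By construction, $X_t$ is the flow of
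\[
u(t,x):=\int_{\T^2}K\big(x-X_t(y)\big)\theta_0(y)\,dy.
\]
This field is divergence-free, and it is continuous together with all its spatial derivatives. By Liouville's theorem, $X_t$ is an area-preserving diffeomorphism of $\T^2$.

Set $\theta^\delta(t):=\theta_0\circ X_t^{-1}$ and $\psi:=A_\delta\theta^\delta$. Changing variables, we find $u=K*\theta^\delta=\nabla^\perp\psi$ and, for every $\phi\in C^\infty(\T^2)$,
\[
\frac d{dt}\int_{\T^2}\theta^\delta\phi\,dx=\frac d{dt}\int_{\T^2}\theta_0\,\phi(X_t)\,dx=\int_{\T^2}\theta^\delta\,\nabla^\perp\psi\cdot\nabla\phi\,dx.
\]
By \eqref{flux}, the choice $\phi=e^{-ik\cdot x}$ gives \eqref{hyp-eq} with no viscous term. Since $H^\delta$ is a quadratic form in finitely many Fourier coefficients, the choice $\phi=\psi(t)$ gives
\begin{equation}\label{conservation}
\frac d{dt}H^\delta(\theta^\delta(t))=2\,\frac{d}{ds}\Big|_{s=t}\int_{\T^2}\theta^\delta(s)\psi(t)\,dx=2\int_{\T^2}\theta^\delta\,\nabla^\perp\psi\cdot\nabla\psi\,dx=0.
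\end{equation}

\step{2}{the limit.}

Each $\theta^\delta(t)$ is a rearrangement of $\theta_0$. It therefore has zero average and the same $\Lc$ norm as $\theta_0$. Also $\tau_R(\theta^\delta(t))=\tau_R(\theta_0)$, which tends to zero as $R\to\infty$. So Proposition \ref{P:limit} applies along a sequence $\delta_j\to0$, and gives a weak solution $\theta$ in the required class with $\theta(0)=\theta_0$. By weak convergence, $\theta(t)$ has zero average and $\|\theta(t)\|_{\Lc}\le\|\theta_0\|_{\Lc}$. By Lemma \ref{L:forms} and \eqref{conservation}, for every $t\ge0$,
\[
\|\theta(t)\|_{\ham}^2=\lim_{j\to\infty}H^{\delta_j}(\theta^{\delta_j}(t))=\lim_{j\to\infty}H^{\delta_j}(\theta_0)=\|\theta_0\|_{\ham}^2.\qedhere
\]
\end{proof}

Theorem \ref{T:viscosity} rests on the following linear estimate. The drift need not be related to the scalar, and no norm of it enters the bounds.

\begin{proposition}\label{P:linear}
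Let $\nu>0$, and let $\theta$ be a smooth solution to $\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda\theta=0$ on $[0,T]\times\T^2$ with datum $\theta_0$, where $u$ is smooth and divergence-free. Then, for every $R\ge0$,
\begin{equation}\label{linear}
\sup_{t\in[0,T]}\tau_R(\theta(t))\le\tau_R(\theta_0)\qquad\text{and}\qquad
\nu\int_0^T\|\theta-T_R\theta\|_{L^2}^2\,dt\le C(1+\nu T)\,\tau_R(\theta_0)^2.
\end{equation}
\end{proposition}

\begin{proof}
Write $D_zf(x):=f(x+z)-f(x)$. By rotation and scaling, $|n|=c\int_{\R^2}|e^{in\cdot z}-1|^2|z|^{-3}\,dz$ for some $c>0$. Parseval's identity then gives the standard formula
\begin{equation}\label{dirichlet}
\sum_n|n|\hat f(n)\overline{\hat h(n)}=c\int_{\R^2}\left(\int_{\T^2}D_zf\,D_zh\,dx\right)\frac{dz}{|z|^3}
\end{equation}
for real $f,h\in L^2(\T^2)$. It is justified by Fubini's theorem if $f$ is smooth, and by Tonelli's if $f=h$.

Let $v$ be the real cube root of $\theta-T_R\theta$, and let $g:=v^2$. We claim that, pointwise,
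\[
D_z\theta\,D_zv\ge D_z(v^3)\,D_zv\ge\tfrac34(D_zg)^2.
\]
The first inequality holds because $\theta-v^3=T_R\theta$ and $v$ are both nondecreasing functions of $\theta$. The second follows from the identity
\[
(\xi^3-\eta^3)(\xi-\eta)=\tfrac34(\xi^2-\eta^2)^2+\tfrac14(\xi-\eta)^4.
\]
Now $g^2=(|\theta|-R)_+^{4/3}$ is a $C^1$ function of $\theta$, with derivative $\frac43v$. We multiply the equation by $\frac43v$ and integrate in space. The drift term vanishes, and \eqref{dirichlet} together with the claim gives
\[
\frac d{dt}\|g\|_{L^2}^2=-\frac43\nu\int_{\T^2}v\,\Lambda\theta\,dx\le-\nu\|g\|^2_{\dot H^{\frac12}}.
\]
Hence $\|g(t)\|_{L^2}\le\|g(0)\|_{L^2}$ and $\nu\int_0^T\|g\|^2_{\dot H^{1/2}}\,dt\le\|g(0)\|_{L^2}^2$. Since $\|g\|_{L^2}^3=\tau_R(\theta)^2$, the first bound in \eqref{linear} is proved. For the second, the Cauchy--Schwarz inequality and \eqref{sobolev} give
\[
\|\theta-T_R\theta\|_{L^2}^2=\int_{\T^2}g^3\,dx\le\|g\|_{L^2}\|g\|_{L^4}^2\le C\|g(0)\|_{L^2}\Big(\|g(0)\|_{L^2}^2+\|g\|^2_{\dot H^{\frac12}}\Big).
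\]
Multiplying by $\nu$ and integrating over $[0,T]$, we get the upper bound $C(\nu T+1)\|g(0)\|_{L^2}^3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:viscosity}]
By the Dunford--Pettis theorem, a relatively weakly compact subset of $L^1(\T^2)$ is uniformly integrable. Thus $\sup_\nu\tau_R(\theta_0^\nu)\to0$ as $R\to\infty$. Since $|T_R\theta^\nu|\le R$, the second bound in \eqref{linear} gives \eqref{intro-bound}. Letting first $\nu\to0$ and then $R\to\infty$ proves (c).

Pass to a subsequence along which $\|\theta_0^\nu\|_{\Lc}$ tends to its lower limit. The first bound in \eqref{linear} gives \eqref{hyp-tail}, while \eqref{SQGnu} and \eqref{flux} give \eqref{hyp-eq} with $\delta_j=0$. Proposition \ref{P:limit} now provides $\theta$, with (b) and the strong convergence in (a). It also gives $\theta^\nu(t)\rightharpoonup\theta(t)$ in $\Lc$ for every $t$. Since $\|\theta^\nu(t)\|_{\Lc}\le\|\theta^\nu_0\|_{\Lc}$ by \eqref{linear} with $R=0$, the weak-$*$ convergence in (a) follows by dominated convergence, and the inequality in (d) by lower semicontinuity. The equality in (d) follows from (a) and (c) by letting $\nu\to0$ in \eqref{balance}.
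\end{proof}

\begin{remark}
If $\theta_0^\nu$ are mollifications of a given $\theta_0\in\Lc(\T^2)$, then $|\theta^\nu_0|^{\frac43}\to|\theta_0|^{\frac43}$ in $L^1(\T^2)$ and Theorem \ref{T:viscosity} applies. So, as in \cite{DLP25}, the solution in Theorem \ref{T:existence} can also be chosen to be a vanishing viscosity limit. We do not claim that the two constructions select the same solution.
\end{remark}

\section{Comments and remarks}

\subsection{Rates of dissipation}

Let $\frac43\le p\le2$, $M:=\|\theta_0^\nu\|_{L^p}>0$ and $0<\nu T\le1$. By \eqref{dirichlet}, $\int h\,\Lambda\theta^\nu\,dx\ge0$ whenever $h$ is a continuous nondecreasing function of $\theta^\nu$. Hence $\|\theta^\nu(t)\|_{L^p}\le M$, and
\[
\|T_R\theta^\nu(t)\|_{L^2}^2\le R^{2-p}M^p,\qquad\tau_R(\theta_0^\nu)^2\le\big(R^{\frac43-p}M^p\big)^{\frac32}.
\]
Choosing $R=M(\nu T)^{-\frac2p}$ in \eqref{linear}, we obtain
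\[
\nu\int_0^T\|\theta^\nu(t)\|_{L^2}^2\,dt\le CM^2(\nu T)^{\frac{3p-4}{p}}.
\]
This is the rate in \cite[Section 4.1]{DLP25}, where an example on the plane shows its sharpness. The constant obtained there blows up as $p\to\frac43$, whereas here $C$ is independent of $p$.

\subsection{Scope of the argument}

The proof of Theorem \ref{T:existence} uses only the following facts about $\Lc(\T^2)$. It is a reflexive, rearrangement-invariant Banach function space, trigonometric polynomials are dense in its dual, $T_Rf\to f$ in norm, and the second inequality in \eqref{sobolev} holds. All of them remain true for $L^{\frac43,2}(\T^2)$, the last by O'Neil's convolution inequality \cite{ON63}. The same proof therefore gives conservative solutions on the torus for the class of data considered in \cite{CIN26}. It relies on Fourier series, and does not cover the plane or the bounded domains treated there.

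The papers \cite{DLP25,DY26} also contain conditional criteria, by which compactness in the Hamiltonian norm excludes anomalous dissipation for Leray solutions whose data are merely compact in $\ham$ (see \cite[Theorems 3.2 and 3.4]{DLP25}). These are separate results, which we neither use nor reprove. Proposition \ref{P:linear} bypasses them by using the integrability of the data.

\end{document}
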